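\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,colonequals}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{$p$-adic interpolation of iterates without factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Poonen's theorem on the analytic interpolation of the iterates
of a $p$-adic map $f$ close to the identity, at full strength,
by solving $\log u = n \log T$ with the contraction principle,
where $T$ is composition with $f$.
The argument needs no Mahler series, no exponential series,
and no estimate for factorials, although it is not shorter than Poonen's.
\end{abstract}

\maketitle

Bell~\cite{Bel06,Bel08}, and then Bell, Ghioca, and Tucker~\cite[\S3]{BGT10},
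established cases of the dynamical Mordell--Lang conjecture
by placing orbits on $p$-adic analytic arcs, built by successive approximation.
Poonen~\cite{Poo14} found the sharp form of their interpolation theorem,
Theorem~\ref{T:main} below, and gave the simplest proof known to us:
he writes down the Mahler series of the iterates
and obtains its convergence from Legendre's bound $|m!| \ge p^{-m/(p-1)}$.
Xie~\cite[\S8]{Xie23} treats affinoid spaces,
and Terskii~\cite[\S3.2]{Ter26} uses the same series and the same bound
to match such maps with vector fields.
The work closest to ours is the proof of
Cantat and Jang~\cite[Appendix~A]{CJ24},
which uses the logarithm and the exponential in a Banach algebra of operators.

The proof below removes two steps from Poonen's.
Factorials never appear, the only arithmetic input being
$p^k \ge 1+k(p-1)$.
And no series has to be summed at integer times,
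since the interpolation property follows from uniqueness of a fixed point.
The simplification is only partial, however.
We use the logarithm and the contraction principle, which he does not need,
and the result is no shorter;
we have not found a proof that is simpler than his outright.

Throughout, $p$ is a prime, $K$ is a complete valued field with $|p|=1/p$,
and $R \colonequals \{a \in K : |a| \le 1\}$.
Write $\xx=(x_1,\ldots,x_d)$.
Power series in $\xx$ whose coefficients lie in $K$ and tend to $0$
form a Banach algebra $K\langle \xx \rangle$,
the norm of a series being the largest absolute value of a coefficient;
its closed unit ball is $R\langle \xx \rangle$.
Tuples get the maximum norm.
In the same way, if $A$ is an ultrametric Banach $K$-algebra,
commutative or not, and $n$ is a central variable,
then $A\langle n \rangle$ denotes the Banach algebra of series
$u=\sum_i a_i n^i$ with $a_i \in A$ tending to $0$,
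normed by $\|u\| \colonequals \max_i \|a_i\|$.
For $m \in \Z$, evaluation $u \mapsto u(m)$ is a homomorphism
$A\langle n \rangle \to A$ that does not increase norms.

\begin{theorem}[Poonen]
\label{T:main}
Let $c>\frac{1}{p-1}$, and let $f \in R\langle \xx \rangle^d$
be such that $\|f-\xx\| \le |p|^c$.
Then some $g \in R\langle \xx,n \rangle^d$ specializes at $n=m$
to the iterate $f^m$, for every $m \in \Z_{\ge 0}$.
\end{theorem}

The idea is that ``$T^n$'' should be the solution $u$ of $\log u = n \log T$,
and that near $1$ the logarithm differs from the identity map by a contraction.
The operator $T$ and the bound on $\|1-T\|$ are taken from~\cite{Poo14},
and $\log T$ from~\cite{CJ24}.
That $\log$ is one-to-one on the ball in question is classical
for scalars~\cite[Chapter~IV]{Kob84},
and we invert it as in the usual proof of the inverse function theorem.

\begin{proof}
Put $r \colonequals |p|^c$ and $\theta \colonequals |p|^{c-1/(p-1)}<1$.
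If $p^k$ divides $j \ge 1$, then $j-1 \ge k(p-1)$, so
\begin{equation}
\label{E:bound}
	r^{j-1}/|j| \le \theta^{j-1} \qquad \text{for all } j \ge 1.
\end{equation}
Let $A$ be the algebra of bounded $K$-linear operators on
$K\langle \xx \rangle$, with the operator norm,
and let $U \colonequals \{u \in A\langle n \rangle : \|1-u\| \le r\}$.
The operator $T \colon h \mapsto h \circ f$ and its powers lie in $U$,
since $\|h \circ f^m-h\| \le r$ for each monomial $h$ in $\xx$.

By~\eqref{E:bound}, the series
$\log u \colonequals -\sum_{j \ge 1} (1-u)^j/j$
converges for $u \in U$, and each of its terms has norm at most $r$.
Hence
\[
	\Phi(u) \colonequals u - \log u + n \log T
	= 1 + n \log T + \sum_{j \ge 2} \frac{(1-u)^j}{j}
\]
maps $U$ to itself.
Telescoping gives $\|(1-u)^j-(1-v)^j\| \le r^{j-1}\|u-v\|$ for $u,v \in U$,
so \eqref{E:bound} also yields $\|\Phi(u)-\Phi(v)\| \le \theta\|u-v\|$.
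Since $U$ is complete, $\Phi$ has a fixed point $u=\sum_i a_i n^i$.

For $m \in \Z_{\ge 0}$, the map $v \mapsto v-\log v+m\log T$
is likewise a contraction of $U$.
It fixes $u(m)$, as we see by evaluating $\Phi(u)=u$ at $m$.
It also fixes $T^m$, because $\log (T^m)=m\log T$.
Therefore $u(m)=T^m$.
Now $g \colonequals \sum_i (a_i \xx)\, n^i$,
with $a_i$ acting on each coordinate,
belongs to $R\langle \xx,n \rangle^d$ since $\|u\| \le 1$,
and $g(\xx,m)=T^m \xx=f^m(\xx)$.
\end{proof}

\begin{remark}
For completeness, here is a proof of the standard identity
$\log(T^m)=m\log T$.
In $\Q[[t]]$ we have
\[
	\sum_{j \ge 1} \frac{(1-(1-t)^m)^j}{j} = m \sum_{k \ge 1} \frac{t^k}{k},
\]
because both sides vanish at $0$ and have derivative $m/(1-t)$.
The left side expands into terms $b_{jk}t^k/j$
with $b_{jk} \in \Z$ and $j \le k$.
At $t=1-T$ such a term has norm at most $kr^k$, which tends to $0$,
so the terms may be regrouped according to $k$.
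\end{remark}

\begin{remark}
The contraction estimate shows that $\|\log u-\log v\|=\|u-v\|$ on $U$.
It follows that $f \mapsto g$ preserves distances.
Indeed, let $\tilde f$ be a second map satisfying the hypothesis,
giving rise to $\tilde T$, $\tilde u$, and $\tilde g$.
Then
\[
	\|g-\tilde g\| \le \|u-\tilde u\| = \|n(\log T-\log \tilde T)\|
	= \|T-\tilde T\| \le \|f-\tilde f\|,
\]
where the last step is checked on monomials;
setting $n=1$ gives the opposite inequality.
\end{remark}

\begin{remark}
Legendre's bound, which is an input in~\cite{Poo14}, is an output here.
Take $K=\C_p$ and $f(x,y) \colonequals (x,(1+ax)y)$ with $|a|<p^{-1/(p-1)}$.
The coefficient of $x^m y$ in the second coordinate of $g$
is an element of $R\langle n \rangle$
agreeing with $a^m \binom{n}{m}$ on $\Z_{\ge 0}$.
A nonzero element of $K\langle n \rangle$ has finitely many zeros in $R$
(Strassmann's theorem), so the two are equal,
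and the coefficient of $n^m$ gives $|a|^m \le |m!|$.
Letting $|a|$ tend to $p^{-1/(p-1)}$ proves the bound.
Thus every proof of Theorem~\ref{T:main} implicitly proves it too.
\end{remark}

\end{document}
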